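\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\abs}\lvert\rvert
\DeclarePairedDelimiter{\gen}\langle\rangle
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}{\varphi}
\newcommand{\x}{\times}
\newcommand{\hyp}{\mathfrak{hyp}}
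\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fI}{\mathfrak I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Coherent characteristic bisets for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that characteristic bisets can be chosen for all saturated fusion systems at once, compatibly with centralizers and central quotients, and that there is a unique minimal such choice $\Gamma_\cF$. It is compatible with the normalizers of all subgroups, and we determine exactly for which $K$ it is always compatible with $K$-normalizers. Gelvin and Reeh conjectured that their minimal characteristic biset $\Lambda_\cF$ is already compatible with normalizers and centralizers. We disprove this at every prime. We also prove their conjecture for subcentric subgroups, where $\Lambda_\cF$ and $\Gamma_\cF$ both agree with the subcentric linking locality.
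\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with Sylow $p$-subgroup $S$. Multiplication on the two sides makes $G$ an $(S,S)$-biset, and this biset remembers conjugation: the equation $b\cdot g=g\cdot a$ says that $g$ conjugates $a$ to $b$. It therefore determines the fusion system $\cF_S(G)$. It also determines the subsets $C_G(P)$ and $N_G(P)$ for $P\leq S$, and these play the same role for the centralizer and normalizer subsystems.

For an abstract saturated fusion system $\cF$ on $S$, the substitute for $G$ is a \emph{characteristic biset} in the sense of Linckelmann and Webb. This is a finite $(S,S)$-biset $\Omega$ with three properties:
\begin{itemize}
\item Each point-stabilizer is a graph $(Q,\psi):=\{(\psi(a),a)\mid a\in Q\}$ with $\psi\in\cF(Q,S)$.
\item The number of points fixed by such a graph depends only on the $\cF$-class of $Q$.
\item $p$ does not divide $\abs\Omega/\abs S$.
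\end{itemize}
Broto, Levi and Oliver \cite{BLO} proved that characteristic bisets exist, and Park \cite{Park} found the smallest ones for the Ruiz--Viruel systems. Building on \cite{Reeh}, Gelvin and Reeh \cite{GR} showed that there is always a unique minimal characteristic biset $\Lambda_\cF$. A formula for its orbits is given in \cite{GRY}.

Gelvin and Reeh also defined the \emph{$K$-normalizer} $N_\Omega^K(P)$ for $P\leq S$ and $K\leq\Aut(P)$. It consists of the points whose stabilizer $(Q,\psi)$ has $P\leq Q$ and $\psi|_P\in K$. The cases $K=1$ and $K=\Aut(P)$ are the centralizer $C_\Omega(P)$ and the normalizer $N_\Omega(P)$. Suppose that $P$ is fully $K$-normalized, and that $K\leq\Inn(P)$ or $K\geq\Inn(P)$. They proved that
\begin{equation}\label{eq:GR}
N_{\Lambda_\cF}^K(P)\cong\Lambda_{N_\cF^K(P)}
\end{equation}
if $P$ is $\cF$-centric, and conjectured that this holds for every $P$ \cite[Theorem 9.15, Conjecture 9.16]{GR}. That would provide a canonical grouplike object whose local structure is correct at all subgroups of $S$.

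We will see that the conjecture is false, but that such an object exists nonetheless. To find it, one has to minimize over all fusion systems simultaneously. Call a choice of bisets $\Omega_\cF$, one for each saturated fusion system at $p$, a \emph{coherent family} if it is invariant under isomorphisms of fusion systems and
\begin{itemize}
\item[(C1)] $C_{\Omega_\cF}(P)\cong\Omega_{C_\cF(P)}$ whenever $P$ is fully $\cF$-centralized;
\item[(C2)] $\Omega_\cF/Z\cong\Omega_{\cF/Z}$ whenever $Z$ is central in $\cF$.
\end{itemize}
The bisets $\Lambda_\cF$ satisfy (C2), and for them (C1) is the case $K=1$ of the conjecture. Theorem \ref{thm:param} classifies the coherent families, and has the following consequence.

\begin{intro}[Corollary \ref{cor:minimal}]\label{A}
There is a unique minimal coherent family $\Gamma$ of characteristic bisets: every coherent family $\Omega$ of characteristic bisets has $\Gamma_\cF\subseteq\Omega_\cF$ for all $\cF$.
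\end{intro}

Even the existence of a coherent family needs an argument. A given system occurs as a centralizer in infinitely many others, and each occurrence imposes a congruence and a lower bound on the order of its biset. After the preliminary Sections \ref{sec:fusion} and \ref{sec:bisets}, we sort fusion systems into \emph{isogeny classes} in Section \ref{sec:isogeny} and construct a universal member of each class. In Section \ref{sec:param} we show that the conditions coming from the universal members imply all the others.

Normalizers do not appear in the definition of coherence. Section \ref{sec:K} shows that the minimal family respects them anyway. Say that $K\leq\Aut(P)$ is \emph{admissible} if the subgroup of $K$ that centralizes $\{x\in P\mid c_x\in K\}$ is a $p$-group. This includes every $K$ allowed in the conjecture.

\begin{intro}[Theorem \ref{thm:K}]\label{B}
Let $P$ be a finite $p$-group and $K\leq\Aut(P)$. Then
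\[N_{\Gamma_\cF}^K(P)\cong\Gamma_{N_\cF^K(P)}\]
for every saturated $\cF$ in which $P$ is a fully $K$-normalized subgroup if and only if $K$ is admissible. In particular, $N_{\Gamma_\cF}(P)\cong\Gamma_{N_\cF(P)}$ for every fully $\cF$-normalized $P$.
\end{intro}

No such statement is available for localities. Henke, Libman and Lynd \cite{HLL} showed that some fusion systems have no locality whose objects are all the nontrivial subgroups.

In Section \ref{sec:subcentric} we use $\Gamma_\cF$ to study $\Lambda_\cF$. Following Henke \cite{Henke}, a subgroup is \emph{subcentric} if the normalizer subsystem of a fully normalized conjugate is constrained. All centric and quasicentric subgroups are subcentric, and in a system of characteristic $p$-type so is every nontrivial subgroup. The next result extends Theorems C and E of \cite{GR}.

\begin{intro}[Corollary \ref{cor:sandwich}, Theorems \ref{thm:subcentric} and \ref{thm:locality}]\label{C}
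If $P$ is fully $K$-normalized in $\cF$ and $K$ is admissible, then
\[\Lambda_{N_\cF^K(P)}\subseteq N_{\Lambda_\cF}^K(P)\subseteq\Gamma_{N_\cF^K(P)}.\]
Both inclusions are equalities when $P$ is subcentric. The subcentric parts of $\Lambda_\cF$ and $\Gamma_\cF$ are isomorphic, as bisets, to the subcentric linking locality of $\cF$.
\end{intro}

For each inadmissible $K$, \eqref{eq:GR} fails in an example with $P=S$. So admissibility also answers the question in \cite[Remark 9.18]{GR} of how far the class of groups $K$ can be enlarged. Subcentricity, on the other hand, is only a sufficient condition for \eqref{eq:GR}, as $P=1$ shows. In Section \ref{sec:counter} we prove that it cannot be dropped.

\begin{intro}[Theorem \ref{thm:counter}]\label{D}
The Gelvin--Reeh conjecture is false at every prime $p$. There is a fusion system with a subgroup $P$ of order $p$ that is fully $K$-normalized and violates \eqref{eq:GR} for every $K$. For $K=1$ the conjecture also fails in the simple groups $PSL_{p^2+1}(q)$ with $q\equiv1\pmod{2p}$.
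\end{intro}

Theorem \ref{D} is elementary. The other three theorems rely on the existence and uniqueness of centric linking systems.

\section{Fusion systems}\label{sec:fusion}

We fix the prime $p$ and use the terminology of \cite[Part I]{AKO}. Throughout, $\cF$ is a saturated fusion system on a finite $p$-group $S$, and $c_s(x)=sxs^{-1}$. A \emph{$p'$-automorphism} is an automorphism in $\cF$ of order prime to $p$.

By Alperin's fusion theorem \cite[Theorem A.10]{BLO}, $\cF$ is generated by $\Inn(S)$ and the $p'$-automorphisms of the centric radical subgroups. Hence a subgroup of $Z(S)$ is central in $\cF$ as soon as these automorphisms centralize it. A subgroup is normal in $\cF$ if and only if it has a central series with strongly closed terms \cite[Proposition I.4.6]{AKO}. If $Z\leq Z(\cF)$, then $\cF/Z$ is saturated.

For $K\leq\Aut(P)$, set $N_S^K(P):=\{s\in N_S(P)\mid c_s|_P\in K\}$. The morphisms of the fusion system $N_\cF^K(P)$ on this group are the maps $A\to B$ that extend to an $\cF$-morphism $PA\to PB$ restricting to an element of $K$. For $\ph\in\cF(P,S)$ write ${}^\ph K:=\ph K\ph^{-1}$. The subgroup $P$ is \emph{fully $K$-normalized} if $\abs{N_S^K(P)}\geq\abs{N_S^{{}^\ph K}(\ph P)}$ for all such $\ph$.

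\begin{prop}[Puig; see {\cite[Propositions A.2 and A.6]{BLO}}]\label{prop:Puig}
$P$ is fully $K$-normalized if and only if it is fully centralized and $K\cap\Aut_S(P)$ is a Sylow $p$-subgroup of $K\cap\Aut_\cF(P)$. In that case $N_\cF^K(P)$ is saturated, and for each $\ph\in\cF(P,S)$ there is some $\chi\in\cF\bigl(\ph P\cdot N_S^{{}^\ph K}(\ph P),S\bigr)$ with $\chi\ph\in K$.
\end{prop}

Taking $K=1$, we see that fully centralized conjugates of a subgroup $Q$ have isomorphic centralizer subsystems. We write $z_\cF(Q)$ for the order of their centralizers in $S$.

The \emph{hyperfocal subgroup} $\hyp(\cF)$ is generated by the groups $[P,\alpha]$, where $\alpha$ is a $p'$-automorphism of $P\leq S$. A subsystem on $T\leq S$ has \emph{$p$-power index} if $T\geq\hyp(\cF)$ and the subsystem contains all $p'$-automorphisms of subgroups of $T$. Each $T\geq\hyp(\cF)$ carries exactly one saturated subsystem $\cF_T$ of $p$-power index, which is normal in $\cF$ when $T\trianglelefteq S$ \cite[Theorem I.7.4]{AKO}. The smallest of these is $O^p(\cF)$. Since $[P,\alpha,\alpha]=[P,\alpha]$, we have $\hyp(\cF_T)=\hyp(\cF)$. Hence $(\cF_T)_{T'}=\cF_{T'}$ for $\hyp(\cF)\leq T'\leq T$.

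\begin{lemma}\label{lem:index}\leavevmode
\begin{enumerate}
\item Let $J\leq\Aut_\cF(Q)$ be a $p$-group with $Q$ fully $J$-normalized. Then $C_\cF(Q)$ has $p$-power index in $N_\cF^J(Q)$, and $\abs{N_S^J(Q)}=\abs J\cdot\abs{C_S(Q)}$.
\item If $Z\leq Z(\cF)$ and $T\geq\hyp(\cF)$, then $\cF_T/(Z\cap T)\cong(\cF/Z)_{TZ/Z}$.
\item If $\cD$ is a saturated subsystem of $\cF$, then $O^p(\cD)\subseteq O^p(\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A $p'$-automorphism $\alpha$ of $A$ in $N_\cF^J(Q)$ extends to an automorphism of $QA$ that acts on $Q$ through $J$. Passing to a suitable power, we may take the extension to have $p'$-order, and then it is trivial on $Q$. So $[A,\alpha]\leq C_S(Q)$, and $\alpha$ lies in $C_\cF(Q)$ if $A\leq C_S(Q)$. The order formula holds because $J\leq\Aut_S(Q)$ by Proposition \ref{prop:Puig}.

(b) The group $Z\cap T$ is central in $\cF_T$, and the quotient is identified with a saturated subsystem of $\cF/Z$ on $TZ/Z$. A $p'$-automorphism of $Q/Z$ lifts to a $p'$-automorphism $\alpha$ of $Q$, and $[Q,\alpha]\leq T$. If $Q\leq TZ$, the given automorphism is induced by $\alpha|_{Q\cap T}\in\cF_T$. Thus the subsystem has $p$-power index.

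(c) We have $\hyp(\cD)\leq\hyp(\cF)$, and the generators of $O^p(\cD)$ given by Alperin's theorem lie in $O^p(\cF)$.
\end{proof}

\begin{lemma}\label{lem:indexp}
Suppose that $T\geq\hyp(\cF)$ has index $p$ in $S$, and let $Q\leq T$.
\begin{enumerate}
\item Conjugation by $S$ preserves $\cF_T$. Each $\ph\in\cF(Q,S)$ is of the form $c_s\ph_0$ with $s\in S$ and $\ph_0\in\cF_T(Q,T)$. In particular $T$ is strongly closed, and $Q$ is $\cF_T$-conjugate to a fully $\cF$-normalized subgroup.
\item If $Q$ is fully $\cF$-normalized, then it is fully $\cF_T$-normalized, and $C_{\cF_T}(Q)$ has $p$-power index in $C_\cF(Q)$.
\item $O_p(\cF_T)\leq O_p(\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from the uniqueness of $\cF_T$. A $p'$-automorphism $\alpha$ of $P$ has $[P,\alpha]\leq T$, so it restricts to an $\cF_T$-automorphism of $P\cap T$. Now apply Alperin's theorem.

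(b) For any conjugate $Q'$ of $Q$, Proposition \ref{prop:Puig} gives a morphism $N_S(Q')\to N_S(Q)$, and this maps $N_T(Q')$ into $N_T(Q)$. Next, a $p'$-automorphism $\alpha$ of $A$ in $C_\cF(Q)$ has $[A,\alpha]\leq C_T(Q)$. If $A\leq T$, then its extension to $AQ$ by the identity is a $p'$-automorphism of a subgroup of $T$, and so lies in $\cF_T$.

(c) The terms of the upper central series of $O_p(\cF_T)$ are normal in $S$ and strongly closed in $\cF_T$. By (a) they are strongly closed in $\cF$.
\end{proof}

Each $\cF$ has a unique centric linking system \cite{Chermak,Oliver,GL}, whose $p$-completed nerve is the classifying space $B\cF$. We write $\Aut(Y)$ for the monoid of self-equivalences of a space $Y$, and $\Out(Y)$ for its group of components. The following results are used only in Proposition \ref{prop:universal}.

\begin{theorem}\label{thm:top}\leavevmode
\begin{enumerate}
\item $B\cF\simeq B\cF'$ if and only if $\cF\cong\cF'$.
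\item $\Out(B\cF)$ is finite, $\pi_1\Aut(B\cF)\cong Z(\cF)$, and $\pi_i\Aut(B\cF)=0$ for $i\geq2$.
\item $\pi_1(B\cF)\cong S/\hyp(\cF)$, and the covering space corresponding to $T/\hyp(\cF)$ is equivalent to $B\cF_T$.
\item If $\pi$ is a finite $p$-group, then the total space of a fibration over $B\pi$ with fiber $B\cF$ is equivalent to $B\cF'$ for some saturated $\cF'$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Theorems 7.4 and 8.1]{BLO}, and (c) and (d) are \cite[Theorems B, 4.4 and D]{BCGLO}. In (d) the total space is already $p$-complete by \cite[II.5.1]{BK}.

\section{Background on bisets}\label{sec:bisets}

We regard $(S,S)$-bisets as $(S\x S)$-sets. A \emph{virtual biset} is a $\QQ$-linear combination of transitive bisets. It is \emph{effective} if the coefficients lie in $\ZZ_{\geq0}$. A virtual biset is determined by its \emph{marks}, the linearly extended fixed-point counts, and these can be prescribed freely on conjugacy classes of subgroups. We call $Q$ the \emph{source} of the graph $(Q,\psi)$, and write $[Q,\psi]:=(S\x S)/(Q,\psi)$. Inclusion maps are denoted by $\iota$.

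\begin{notation}
Let $\cA(\cF)$ be the vector space of virtual bisets $X$ with the following property: for $\psi\in\cF(Q,S)$ the mark at $(Q,\psi)$ is a number $\Phi_Q(X)$ depending only on the $\cF$-class of $Q$, and all other marks vanish. The effective elements of $\cA(\cF)$ are the \emph{semicharacteristic bisets}. We allow the empty biset.
\end{notation}

\begin{theorem}[{\cite[Theorems 4.5 and 5.3, Remark 4.6]{GR}}]\label{thm:GR}
$\cA(\cF)$ has a basis of semicharacteristic bisets $\Omega_P$, indexed by the $\cF$-classes of subgroups. The source of each stabilizer in $\Omega_P$ is $\cF$-subconjugate to $P$. The coordinates $m_P(X)$ of $X\in\cA(\cF)$ have the following properties.
\begin{enumerate}
\item If $P$ is fully normalized, then $m_P(X)$ is the multiplicity of $[P,\iota]$ in $X$. It is also the multiplicity of $[P,\psi]$ for any $\psi\in\cF(P,S)$ such that $(P,\psi)$ and $(P,\iota)$ have normalizers of equal order in $S\x S$.
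\item $X$ is effective if and only if all $m_P(X)$ lie in $\ZZ_{\geq0}$. It is then characteristic if and only if $p\nmid m_S(X)$.
\end{enumerate}
The minimal characteristic biset is $\Lambda_\cF=\Omega_S$.
\end{theorem}

Let $P$ be fully $K$-normalized and $N:=N_S^K(P)$. If $\Omega$ is semicharacteristic for $\cF$, then $N_\Omega^K(P)$ is semicharacteristic for $N_\cF^K(P)$. A point of it with $(S\x S)$-stabilizer $(Q,\psi)$ has $(N\x N)$-stabilizer $(Q\cap N,\psi|_{Q\cap N})$. See \cite[Lemma 9.8, Proposition 9.10]{GR}. We extend this operation to a linear map
\[\cA(\cF)\to\cA(N_\cF^K(P)),\qquad X\mapsto N_X^K(P).\]

Suppose that $Z\leq Z(\cF)$ and $X=C_X(Z)$. Then $X$ only involves orbits $[Q,\psi]$ with $Z\leq Q$. Dividing out the action of $Z$ turns such an orbit into $[Q/Z,\bar\psi]$, and this defines $X/Z$. For $Q\geq Z$, let $K_Q$ be the kernel of $\Aut_\cF(Q)\to\Aut(Q/Z)$. It acts trivially on both $Z$ and $Q/Z$, so it is a normal $p$-subgroup of $\Aut_\cF(Q)$. If $Q$ is fully normalized, it follows that $K_Q\leq\Aut_S(Q)$ and that $Q$ is fully $K_Q$-normalized. In that case $Q/Z$ is fully normalized in $\cF/Z$ as well.

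\begin{lemma}\label{lem:coeff}
Let $X\in\cA(\cF)$.
\begin{enumerate}
\item If $P$ is fully normalized and $K$ is $\Aut_S(P)$ or $\Aut(P)$, then $m_P(X)=m_P(N_X^K(P))$.
\item If $O\trianglelefteq\cF$, then $X=N_X(O)$ if and only if $m_P(X)=0$ for all $P\ngeq O$.
\item If $Z\leq Z(\cF)$ and $X=C_X(Z)$, then $X/Z\in\cA(\cF/Z)$, and for $Q\geq Z$,
\[\Phi_{Q/Z}(X/Z)=\abs{K_Q}\,\Phi_Q(X)/\abs Z,\qquad m_{Q/Z}(X/Z)=m_Q(X).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The normalizer of $(P,\iota)$ lies in $N_S(P)\x N_S(P)$. Normalizers grow in $p$-groups, so a point has stabilizer $(P,\iota)$ in $S\x S$ exactly when it has this stabilizer in $N_S(P)\x N_S(P)$. All such points lie in the $K$-normalizer. The multiplicities of $[P,\iota]$ therefore agree.

(b) $N_X(O)\in\cA(\cF)$ is obtained from $X$ by deleting the orbits $[Q,\psi]$ with $Q\ngeq O$. Its $P$-coordinate is thus $m_P(X)$ if $P\geq O$, and $0$ otherwise.

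(c) A $Z$-orbit $Z\omega$ is fixed by $(Q/Z,\bar\psi)$ if and only if $\omega$ is fixed by $(Q,\psi)$ for some lift $\psi$ of $\bar\psi$, and this lift is then unique. A morphism of $\cF/Z$ with source $Q/Z$ has $\abs{K_Q}$ lifts to $\cF$, which gives the marks. For $Q$ fully normalized, the orbits lying over $[Q/Z,\iota]$ are the $[Q,\psi]$ with $\psi\in K_Q\leq\Aut_S(Q)$. These are all isomorphic to $[Q,\iota]$.
\end{proof}

Parts (b) and (c) show that $\Lambda_\cF/Z\cong\Lambda_{\cF/Z}$, as stated in the introduction. We will also need a well-known count.

\begin{lemma}\label{lem:count}
The $p$-part of $\abs{\cF(Q,S)}$ is $\abs S/z_\cF(Q)$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is fully centralized. The number of $Q$-fixed points of $S\backslash\Lambda_\cF$ is prime to $p$, and it equals
\[\frac{\abs{\cF(Q,S)}}{\abs S/z_\cF(Q)}\cdot\frac{\Phi_Q(\Lambda_\cF)}{z_\cF(Q)}.\]
The first factor is an integer because the $S$-orbit of $\ph\in\cF(Q,S)$ has length $[S:C_S(\ph Q)]$. The second is an integer because $C_S(Q)$ acts freely on the fixed points of $(Q,\iota)$. So both factors are prime to $p$.
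\end{proof}

\section{Isogeny classes of fusion systems}\label{sec:isogeny}

In this section we set up the induction that produces coherent families.

\begin{definition}
\emph{Isogeny} is the equivalence relation on saturated fusion systems generated by isomorphism, by $\cF\sim\cF/Z$ for $Z\leq Z(\cF)$, and by $\cF\sim\cF_T$ for $T\geq\hyp(\cF)$. Let $\fI$ be the set of isogeny classes, and $\mathbf 1\in\fI$ the class of the fusion system on the trivial group.
\end{definition}

\begin{lemma}\label{lem:centerfree}
Suppose that $Z(\cF)=1$.
\begin{enumerate}
\item $Z(\cF_T)=1$ for all $T\geq\hyp(\cF)$.
\item If $O^p(\cF)\subseteq C_\cF(Q)$, then $Q=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction we may assume $[S:T]=p$. Then $Z(\cF_T)\trianglelefteq S$, so it suffices to show that $Z:=Z(\cF_T)\cap Z(S)$ is trivial. A $p'$-automorphism of a centric subgroup $P$ restricts to an $\cF_T$-automorphism of $P\cap T\geq Z$, so it centralizes $Z$. Hence $Z\leq Z(\cF)=1$.

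(b) Suppose not. We may take $\abs Q=p$. Let $T:=\hyp(\cF)$. Then $Q\cap T\leq Z(\cF_T)=1$, so $TQ=T\x Q$. Let $P$ be centric and radical in $\cF':=\cF_{TQ}$, and let $\alpha$ be a $p'$-automorphism of $P$. We have $P=P_0\x Q$ with $P_0:=P\cap T$, and $P_0$ is invariant under $\Aut_{\cF'}(P)$.

Since $\alpha|_{P_0}$ lies in $O^p(\cF)\subseteq C_\cF(Q)$, the automorphism $\beta:=\alpha|_{P_0}\x\id_Q$ lies in $\cF$. It has $p'$-order, so it lies in $\cF'$. Now $\beta^{-1}\alpha$ acts trivially on $P_0$ and on $P/P_0$, whence $\beta^{-1}\alpha\in O_p(\Aut_{\cF'}(P))=\Inn(P)$. So $\alpha$ centralizes $Q$. It follows that $Q\leq Z(\cF')$, contradicting (a).
\end{proof}

Let $\overline\cF$ be the centerfree system reached from $\cF$ by repeatedly dividing out central subgroups. Central subgroups have central images in quotients, so the kernel of any sequence of such steps maps trivially to any centerfree quotient. Thus $\overline\cF$ does not depend on the steps chosen. By Lemmas \ref{lem:index}(b) and \ref{lem:centerfree}(a),
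\begin{equation}\label{eq:bar}
\overline{\cF_T}\cong(\overline\cF)_{\overline T},\qquad\text{where $\overline T$ is the image of $T$.}
\end{equation}
The \emph{core} $O^p(\overline\cF)$ is therefore an isogeny invariant. It is centerfree and isogenous to $\cF$. It is a simpler relative of the reduction of a fusion system defined in \cite{AOV}. The \emph{size} of an isogeny class is the number of morphisms in its core.

\begin{prop}\label{prop:universal}
Each class $\fc\in\fI$ has a centerfree member $\cU_\fc$, unique up to isomorphism, such that:
\begin{enumerate}
\item For every $\cF\in\fc$, the system $\overline\cF$ is isomorphic to a subsystem of $p$-power index in $\cU_\fc$.
\item If $Q\neq1$ is fully centralized in $\cU_\fc$, then the class of $C_{\cU_\fc}(Q)$ has smaller size than $\fc$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Theorem \ref{thm:top} throughout. Let $\cE$ be the core of $\fc$ and $Y:=B\cE$. Then $Y$ is simply connected, and the components of $\Aut(Y)$ are weakly contractible. So fibrations over $B\pi$ with fiber $Y$ are classified by conjugacy classes of homomorphisms $\pi\to\Out(Y)$. Choose a Sylow $p$-subgroup $\Pi\leq\Out(Y)$. The total space of the corresponding fibration over $B\Pi$ is equivalent to some $B\cF'$. Its universal cover is $Y$, so $O^p(\cF')\cong\cE$. Set $\cU_\fc:=\overline{\cF'}\in\fc$.

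(a) We may assume that $\cF$ is centerfree. Then $O^p(\cF)\cong\cE$, so $B\cF$ fibers over $B\pi$ with fiber $Y$, where $\pi:=\pi_1(B\cF)$ is a $p$-group. Let $\rho\colon\pi\to\Out(Y)$ classify this fibration. By Sylow's theorem we may assume $\rho(\pi)\leq\Pi$.

The cover of $B\cF$ corresponding to $\kappa:=\ker\rho$ is equivalent to $Y\x B\kappa$, and also to some $B\cF_T$. The group $\pi_1\Aut(Y\x B\kappa)$ has $\pi_1\Aut(B\kappa)\cong Z(\kappa)$ as a retract. But $Z(\cF_T)=1$ by Lemma \ref{lem:centerfree}(a), so $\kappa=1$. Hence $B\cF$ is equivalent to the cover of $B\cF'$ corresponding to $\rho(\pi)$, and $\cF$ is isomorphic to a subsystem of $p$-power index in $\cF'$. By \eqref{eq:bar} we can replace $\cF'$ with $\cU_\fc$.

Uniqueness follows from (a) by comparing the orders of the underlying $p$-groups.

(b) Let $\cD:=C_{\cU_\fc}(Q)$. By Lemmas \ref{lem:index}(c) and \ref{lem:centerfree}(b), $O^p(\cD)$ is a proper subsystem of $O^p(\cU_\fc)\cong\cE$. The core of $\cD$ is a quotient of $O^p(\cD)$ by \eqref{eq:bar}, so it has fewer morphisms than $\cE$.
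\end{proof}

Note that $\cU_{\mathbf 1}$ is the fusion system on the trivial group.

\section{The parameterization of coherent families}\label{sec:param}

We now consider coherent families of semicharacteristic bisets. Applied to a central subgroup $Z$, (C1) says that $C_{\Omega_\cF}(Z)=\Omega_\cF$, so the quotient in (C2) is defined. By (C1), the marks of a coherent family are determined by the orders of its members. This suggests the following construction.

\begin{definition}
Let $o\colon\fI\to\QQ$ be any function, and write $o(\cF)$ for its value on the class of $\cF$. Define $X^o_\cF\in\cA(\cF)$ by
\[\Phi_Q(X_\cF^o):=\abs{C_S(Q)}\cdot o(C_\cF(Q))\qquad\text{for $Q$ fully centralized.}\]
\end{definition}

The problem is to decide when these virtual bisets are effective. In the next three lemmas $o$ is arbitrary, and we write $X_\cF:=X^o_\cF$.

\begin{lemma}\label{lem:marks}
Let $P$ be fully $K$-normalized, $N:=N_S^K(P)$ and $\cN:=N_\cF^K(P)$. If $A\leq N$ and $C_K(P\cap A)$ is a $p$-group, then
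\[\Phi_A\bigl(N_{X_\cF}^K(P)\bigr)=\Phi_A(X_\cN).\]
In particular, $N_{X_\cF}^K(P)=X_\cN$ whenever $K$ is a $p$-group.
\end{lemma}

\begin{proof}
The group
\[J=J_A:=\{\alpha\in\Aut_\cF(PA)\mid\alpha|_A=\id_A,\ \alpha|_P\in K\}\]
embeds in $C_K(P\cap A)$, so it is a $p$-group. As in the proof of \cite[Proposition 9.10]{GR}, a point lies in the $K$-normalizer and is fixed by $(A,\iota)$ if and only if it is fixed by $(PA,\alpha)$ for some $\alpha\in J$, and $\alpha$ is then unique. So the left side equals $\abs J\cdot\Phi_{PA}(X_\cF)$.

The $\cN$-conjugates of $A$ are the groups $\theta A$ with $\theta\in\cF(PA,S)$ and $\theta|_P\in K$. For these we have
\begin{equation}\label{eq:J}
J_{\theta A}={}^\theta J\qquad\text{and}\qquad C_N(\theta A)=N_S^{{}^\theta J}(\theta(PA)).
\end{equation}
Choose $\ph\in\cF(PA,S)$ with $M:=N_S^{{}^\ph J}(\ph(PA))$ of maximal order. Both $M$ and $\ph A$ lie in $N_S^{{}^\ph K}(\ph P)$. Proposition \ref{prop:Puig} gives a morphism $\chi$, defined on $\ph(PA)M$, such that $\theta:=\chi\ph$ restricts to an element of $K$. Since $\chi M\leq N_S^{{}^\theta J}(\theta(PA))$, the group $\theta(PA)$ is fully ${}^\theta J$-normalized.

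Replacing $A$ with $\theta A$ changes neither side of the claimed equation, so we may assume that $PA$ is fully $J$-normalized. Then $PA$ is fully $\cF$-centralized, and $A$ is fully $\cN$-centralized by \eqref{eq:J}. By the definitions, $C_\cN(A)=N_\cF^J(PA)$. Lemma \ref{lem:index}(a) now gives
\[\abs{C_N(A)}\cdot o(C_\cN(A))=\abs J\cdot\abs{C_S(PA)}\cdot o(C_\cF(PA))=\abs J\cdot\Phi_{PA}(X_\cF).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:central}
If $Z\leq Z(\cF)$, then $X_\cF=C_{X_\cF}(Z)$ and $X_\cF/Z=X_{\cF/Z}$. Moreover, $X_\cF$ is effective if and only if $X_{\cF/Z}$ is.
\end{lemma}

\begin{proof}
The first equation is a case of Lemma \ref{lem:marks}. Let $Q\geq Z$ be fully normalized. Then $C_{\cF/Z}(Q/Z)=N_\cF^{K_Q}(Q)/Z$. By Lemma \ref{lem:index}(a) this system is isogenous to $C_\cF(Q)$, and its $p$-group has order $\abs{K_Q}\abs{C_S(Q)}/\abs Z$. So $X_\cF/Z$ and $X_{\cF/Z}$ have the same marks, by Lemma \ref{lem:coeff}(c). The last claim follows from Lemma \ref{lem:coeff}(b),(c) and Theorem \ref{thm:GR}(b).
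\end{proof}

\begin{lemma}\label{lem:down}
Suppose that $T\geq\hyp(\cF)$ has index $p$ in $S$. If $X_\cF$ is effective, then $X_{\cF_T}$ is effective and is contained in the restriction $\Res X_\cF$ to $T\x T$.
\end{lemma}

\begin{proof}
Write $Y:=X_{\cF_T}$, and set $n(Q):=z_\cF(Q)/z_{\cF_T}(Q)$ for $Q\leq T$. By Lemma \ref{lem:indexp}(a),(b) we have $\Phi_Q(X_\cF)=n(Q)\,\Phi_Q(Y)$. We proceed in three steps.

(1) \emph{For each $\ph\in\cF(Q,S)$, exactly $n(Q)$ cosets $sT$ satisfy $c_s\ph\in\cF_T$.} Write $\ph=c_t\ph_0$ with $\ph_0\in\cF_T$. As $S$ preserves $\cF_T$, we have $c_{st}\ph_0\in\cF_T$ if and only if $c_{st}|_Q\in\cF_T$. So the number $n$ of these cosets is independent of $\ph$. The same equivalence shows that $\{s\in S\mid c_s|_Q\in\cF_T\}$ is a subgroup, so $n$ is $1$ or $p$. Counting the pairs $(\ph,sT)$ gives
\[n\cdot\abs{\cF(Q,S)}=p\cdot\abs{\cF_T(Q,T)}.\]
Comparing $p$-parts with Lemma \ref{lem:count} yields $n=n(Q)$.

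(2) \emph{Decomposing the restriction.} Let $Y^s$ be $Y$ with the left action twisted by $c_s$, so that the mark of $Y^s$ at $(Q,\ph)$ is that of $Y$ at $(Q,c_s\ph)$. By (1), comparison of marks gives
\begin{equation}\label{eq:res}
\Res X_\cF=\sum_{sT\in S/T}Y^s.
\end{equation}

(3) \emph{Effectivity.} Let $P\leq T$ be fully $\cF$-normalized. Every $\cF_T$-class contains such a subgroup, and $P$ is also fully $\cF_T$-normalized. The normalizers of $(P,c_s)$ and $(P,\iota)$ in $T\x T$ are conjugate under $(s,1)$. By Theorem \ref{thm:GR}(a), the multiplicity of $[P,c_s]$ in $Y$ is therefore $m_P(Y)$ if $c_s|_P\in\cF_T$, and $0$ otherwise. So $[P,\iota]$ has multiplicity $n(P)m_P(Y)$ in \eqref{eq:res}.

Let $W$ be the set of points of $X_\cF$ whose stabilizer in $T\x T$ is $(P,\iota)$. Then
\[\abs W=n(P)\,m_P(Y)\,\frac{\abs{C_T(P)}\abs{N_T(P)}}{\abs P}=m_P(Y)\,\frac{\abs{C_S(P)}\abs{N_T(P)}}{\abs P}.\]
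The last fraction is the order of $N_{S\x T}((P,\iota))/(P,\iota)$, and this group acts on $W$. Because $T$ is strongly closed, each point has the same stabilizer in $S\x T$ as in $T\x T$. The action is thus free, and $m_P(Y)\in\ZZ_{\geq0}$ is its number of orbits. So $Y$ is effective, and \eqref{eq:res} gives the containment.
\end{proof}

\begin{prop}\label{prop:families}
The coherent families of semicharacteristic bisets are exactly the families $X^o$ all of whose members are effective.
\end{prop}

\begin{proof}
Such a family is coherent by Lemmas \ref{lem:marks} and \ref{lem:central}. Conversely, let $\Omega$ be coherent, and set $o(\cF):=\abs{\Omega_\cF}/\abs S$. Once we know that $o$ is an isogeny invariant, (C1) shows that $\Omega_\cF$ has the marks of $X_\cF^o$. By (C2), $o$ is invariant under central quotients. It remains to prove that $o(\cF)=o(\cF_T)$ when $[S:T]=p$.

Let $U$ be a nonabelian group of order $p^3$, with center $Z$ and a subgroup $V$ of index $p$. Let $S'\leq S\x U$ be the fiber product along an isomorphism $S/T\cong U/V$, and put $\cF':=(\cF\x\cF_U(U))_{S'}$. Then $Z$ is central in $\cF'$ and $V/Z$ is central in $\cF'/Z$. Moreover $V\trianglelefteq\cF'$ and $\abs{\Aut_{\cF'}(V)}=p$, so $C_{\cF'}(V)=\cF'_{T\x V}$ by Lemma \ref{lem:index}(a). Apply Lemma \ref{lem:index}(b) in $\cF\x\cF_U(U)$, first to $Z$ and then to $U/Z$. This gives $\cF'/V\cong\cF$ and $C_{\cF'}(V)/V\cong\cF_T$. Hence
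\[o(\cF')=o(\cF)\qquad\text{and}\qquad o(C_{\cF'}(V))=o(\cF_T).\]
By coherence, $V/Z$ centralizes every point of $\Omega_{\cF'}/Z$. So the source of each stabilizer in $\Omega_{\cF'}$ contains $V$. Sorting the points by the automorphism they induce on $V$, we get $\abs{\Omega_{\cF'}}=p\cdot\abs{\Omega_{C_{\cF'}(V)}}$. Since $[S':T\x V]=p$, this says that $o(\cF')=o(C_{\cF'}(V))$.
\end{proof}

\begin{theorem}\label{thm:param}
For every function $a\colon\fI\to\ZZ_{\geq0}$ there is a unique coherent family $\Omega^a$ of semicharacteristic bisets such that $\Omega^a_{\cU_\fc}$ has exactly $a(\fc)$ free orbits for each $\fc\in\fI$. These are all the coherent families, and $\Omega^{a+b}_\cF\cong\Omega_\cF^a\amalg\Omega_\cF^b$. The biset $\Omega^a_\cF$ is characteristic if and only if $p\nmid a(\mathbf 1)$.
\end{theorem}

\begin{proof}
For $o\colon\fI\to\QQ$, let $a_o(\fc):=m_1(X^o_{\cU_\fc})$ be the multiplicity of the free orbit. Let $S$ be the $p$-group of $\cU_\fc$. The mark of $X^o_{\cU_\fc}$ at the trivial group is $\abs S\,o(\fc)$, and the multiplicities of the nonfree orbits are linear combinations of the other marks. By Proposition \ref{prop:universal}(b),
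\[a_o(\fc)=\frac{o(\fc)}{\abs S}+\bigl(\text{a fixed linear combination of values of $o$ on classes of smaller size}\bigr).\]
So $o\mapsto a_o$ is a linear bijection of $\QQ^\fI$ with itself. If the family $X^o$ is effective, then $a_o$ takes values in $\ZZ_{\geq0}$.

Conversely, suppose that $a_o$ takes values in $\ZZ_{\geq0}$. We show that $X_\cF^o$ is effective for all $\cF\in\fc$, by induction on the size of $\fc$. First let $\cF=\cU_\fc$. Then $m_1(X^o_\cF)\in\ZZ_{\geq0}$ by assumption. If $P\neq1$ is fully normalized, put $\cD:=N_\cF^{\Aut_S(P)}(P)$. Lemmas \ref{lem:coeff}(a) and \ref{lem:marks} give
\begin{equation}\label{eq:local}
m_P(X_\cF^o)=m_P(X^o_\cD).
\end{equation}
By Lemma \ref{lem:index}(a), $\cD$ is isogenous to $C_\cF(P)$, so its class has smaller size than $\fc$. The number \eqref{eq:local} therefore lies in $\ZZ_{\geq0}$, and $X^o_{\cU_\fc}$ is effective.

Now let $\cF\in\fc$ be arbitrary. By Proposition \ref{prop:universal}(a) and repeated use of Lemma \ref{lem:down}, $X^o_{\overline\cF}$ is effective. By repeated use of Lemma \ref{lem:central}, so is $X^o_\cF$.

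Together with Proposition \ref{prop:families}, this proves all but the last claim. For that, note that $C_\cF(S)\in\mathbf 1$, so $\Phi_S(X^o_\cF)=\abs{Z(S)}\,o(\mathbf 1)$. Hence $m_S(X_\cF^o)=o(\mathbf 1)=a_o(\mathbf 1)$.
\end{proof}

\begin{cor}\label{cor:minimal}
There is a unique coherent family $\Gamma$ of characteristic bisets such that $\Gamma_\cF\subseteq\Omega_\cF$, up to isomorphism, for every coherent family $\Omega$ of characteristic bisets and every $\cF$.
\end{cor}

\begin{proof}
Let $\delta$ be the indicator function of $\mathbf 1\in\fI$, and set $\Gamma:=\Omega^\delta$. If $p\nmid a(\mathbf 1)$, then $a-\delta\geq0$, and so $\Omega^a_\cF\cong\Gamma_\cF\amalg\Omega_\cF^{a-\delta}$.
\end{proof}

\section{$K$-normalizers}\label{sec:K}

To pass from centralizers to normalizers we need the analogue for $\Gamma_\cF$ of \cite[Proposition 9.11]{GR}. This is where minimality is used.

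\begin{prop}\label{prop:Op}
The source of every point-stabilizer of $\Gamma_\cF$ contains $O_p(\cF)$.
\end{prop}

\begin{proof}
We induct on the size of the class $\fc$ of $\cF$. First let $\cF=\cU_\fc$ and $O:=O_p(\cF)$. By Lemma \ref{lem:coeff}(b) we must show that $m_P(\Gamma_\cF)=0$ for each fully normalized $P\ngeq O$. If $P=1$, then $S\neq1$, so $\fc\neq\mathbf 1$ and $m_1(\Gamma_\cF)=\delta(\fc)=0$.

If $P\neq1$, let $\cD$ be as in \eqref{eq:local}. A morphism of $\cD$ with source $A$ extends in $\cF$ to $APO$, preserving both $P$ and $O$. Hence $N_O(P)\trianglelefteq\cD$. Also $PN_O(P)=N_{PO}(P)>P$, so $P\ngeq O_p(\cD)$. By induction, $m_P(\Gamma_\cF)=m_P(\Gamma_\cD)=0$.

The statement passes from a system to its subsystems of $p$-power index, by Lemmas \ref{lem:down} and \ref{lem:indexp}(c). It passes from $\cF/Z$ to $\cF$ by Lemma \ref{lem:central}, because $O_p(\cF)/Z\trianglelefteq\cF/Z$. By Proposition \ref{prop:universal}(a) it holds for every member of $\fc$.
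\end{proof}

\begin{definition}
For a $p$-group $P$ and $K\leq\Aut(P)$, let $P_K:=\{x\in P\mid c_x\in K\}$. We call $K$ \emph{admissible} if $C_K(P_K)$ is a $p$-group.
\end{definition}

\begin{example}
Every $p$-subgroup of $\Aut(P)$ is admissible, as is every $K$ that acts faithfully on $Z(P)$. So is every $K$ normalized by $\Inn(P)$: in that case $[P,K]\leq P_K$, so $C_K(P_K)$ acts trivially on $[P,K]$ and on $P/[P,K]$. In particular, $K$ is admissible if $K\leq\Inn(P)$ or $K\geq\Inn(P)$.
\end{example}

\begin{theorem}\label{thm:K}
Let $P$ be a finite $p$-group and $K\leq\Aut(P)$.
\begin{enumerate}
\item If $K$ is admissible and $P$ is fully $K$-normalized in $\cF$, then $N_{\Gamma_\cF}^K(P)\cong\Gamma_{N_\cF^K(P)}$.
\item If $K$ is not admissible, there is a saturated $\cF$ on $P$, with $P$ fully $K$-normalized, such that $N_{\Omega_\cF}^K(P)\not\cong\Omega_{N_\cF^K(P)}$. This holds for $\Omega=\Lambda$ and for every coherent family $\Omega$ of characteristic bisets.
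\end{enumerate}
\end{theorem}

\begin{proof}
Write $N:=N_S^K(P)$ and $\cN:=N_\cF^K(P)$.

(a) The group $P_K=P\cap N$ is $K$-invariant, so it is normal in $\cN$. By Proposition \ref{prop:Op}, the source of each stabilizer in $\Gamma_\cN$ contains $P_K$. The same is true for $N_{\Gamma_\cF}^K(P)$, by its definition. Suppose that the two bisets differ, and choose an orbit $[A,\psi]$ with $A$ maximal among those whose multiplicities differ. Then $A\geq P_K$, and the marks at $(A,\psi)$ differ. But $C_K(P\cap A)=C_K(P_K)$ is a $p$-group, so this contradicts Lemma \ref{lem:marks}.

(b) Choose a nontrivial $p'$-subgroup $H\leq C_K(P_K)$ and let $\cF:=\cF_P(P\rtimes H)$. Then $K\cap\Aut_\cF(P)=(K\cap\Inn(P))H$. So $P$ is fully $K$-normalized, and $\cN$ is the fusion system of the $p$-group $P_K$. Let $m:=1$ if $\Omega=\Lambda$, and $m:=a(\mathbf 1)$ if $\Omega=\Omega^a$. Then $\abs{\Omega_\cN}=m\abs{P_K}$, while
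\[\abs{N^K_{\Omega_\cF}(P)}=\abs{K\cap\Aut_\cF(P)}\cdot m\abs{Z(P)}=m\abs{P_K}\abs H.\qedhere\]
\end{proof}

The construction in (b) generalizes \cite[Counterexample 9.17]{GR}. Part (a) bounds the failure of \eqref{eq:GR} in terms of the subsystem alone.

\begin{cor}\label{cor:sandwich}
If $K$ is admissible, $P$ is fully $K$-normalized and $\cN:=N_\cF^K(P)$, then $\Lambda_\cN\subseteq N_{\Lambda_\cF}^K(P)\subseteq\Gamma_\cN$.
\end{cor}

\begin{proof}
The middle term is semicharacteristic and contains the orbit $[N_S^K(P),\id]$, so it contains $\Lambda_\cN$. The second inclusion follows from $\Lambda_\cF\subseteq\Gamma_\cF$.
\end{proof}

\section{The subcentric part of the minimal characteristic biset}\label{sec:subcentric}

Recall that $\cF$ is \emph{constrained} if $O_p(\cF)$ is centric. We use three results from \cite[Theorem A, Lemma 3.1, Proposition 3(d)]{Henke}:
\begin{itemize}
\item The set $\cF^s$ of subcentric subgroups is closed under $\cF$-conjugation and overgroups.
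\item A fully centralized $P$ is subcentric if and only if $C_\cF(P)$ is constrained. A fully normalized $P$ is subcentric if and only if $N_\cF(P)$ is constrained.
\item If $\hyp(\cF)\leq T\trianglelefteq S$, then $(\cF_T)^s=\{P\in\cF^s\mid P\leq T\}$. Taking $P=1$, we see that $\cF_T$ is constrained if and only if $\cF$ is.
\end{itemize}
The \emph{subcentric part} of a semicharacteristic biset is the union of its orbits $[Q,\psi]$ with $Q\in\cF^s$.

\begin{prop}\label{prop:agree}
If $\cF$ is constrained, then $\Gamma_\cF\cong\Lambda_\cF$. In general, $\Gamma_\cF$ and $\Lambda_\cF$ have isomorphic subcentric parts.
\end{prop}

\begin{proof}
We always have $m_S(\Gamma_\cF)=1$. Suppose that $\cF$ is constrained, and that $P$ is fully normalized with $m_P(\Gamma_\cF)\neq0$. By Proposition \ref{prop:Op}, $P$ contains $O_p(\cF)$ and so is centric. Then $C_\cF(P)\in\mathbf 1$ and $\Phi_P(\Gamma_\cF)=\abs{Z(P)}$. The orbit $[S,\id]$ accounts for all these fixed points, so $P=S$.

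For general $\cF$, let $P<S$ be subcentric and fully normalized. By Lemma \ref{lem:coeff}(a) and Theorem \ref{thm:K}, we have $m_P(\Gamma_\cF)=m_P(\Gamma_{N_\cF(P)})$. This is $0$ by the constrained case, since $P<N_S(P)$. So $\Gamma_\cF$ is the union of $\Lambda_\cF$ and of bisets $\Omega_P$ with $P\notin\cF^s$. The latter have empty subcentric part.
\end{proof}

\begin{theorem}\label{thm:subcentric}
If $P$ is subcentric and fully $K$-normalized, and $K$ is admissible, then
\[N_{\Lambda_\cF}^K(P)\cong\Gamma_{N_\cF^K(P)}\cong\Lambda_{N_\cF^K(P)}.\]
\end{theorem}

\begin{proof}
The $K$-normalizer of $P$ lies in the subcentric part, so the first isomorphism follows from Proposition \ref{prop:agree} and Theorem \ref{thm:K}. For the second it suffices to show that $\cN:=N_\cF^K(P)$ is constrained.

Let $J:=C_K(P_K)\cap\Aut_\cF(P)$, a normal $p$-subgroup of $K\cap\Aut_\cF(P)$. By Proposition \ref{prop:Puig} we have $J\leq\Aut_S(P)$, and $P$ is fully $J$-normalized. Now $C_\cN(P_K)=N_\cF^J(P)$. This has the constrained system $C_\cF(P)$ as a normal subsystem of $p$-power index, so it is constrained. Thus $P_K$ is subcentric in $\cN$, and $\cN=N_\cN(P_K)$ is constrained.
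\end{proof}

Let $\cL$ be the subcentric linking locality of $\cF$ \cite[Theorem A]{Henke}. It is a partial group containing $S$, and multiplication makes it an $(S,S)$-biset.

\begin{theorem}\label{thm:locality}
The $(S,S)$-biset $\cL$ is isomorphic to the subcentric part of $\Lambda_\cF$, and hence to that of $\Gamma_\cF$.
\end{theorem}

\begin{proof}
For $g\in\cL$, let $S_g\in\cF^s$ be the subgroup of elements of $S$ that $g$ conjugates into $S$. If $bg=ga$ with $a,b\in S$, then $a$ normalizes $S_g$, so $gag^{-1}$ is defined and equals $b$. The stabilizer of $g$ is therefore $(S_g,c_g)$. It thus suffices to compare marks at the graphs $(P,\ph)$ with $P\in\cF^s$ and $\ph\in\cF(P,S)$.

The elements of $\cL$ that induce $\ph$ form a coset of the group $C_\cL(P)$, whose order depends only on the class of $P$. So we may take $P$ fully normalized. Then $N_\cL(P)$ is the model of $N_\cF(P)$ \cite[Proposition 1(b)]{Henke}. A model is a minimal characteristic biset \cite[Theorem 6.7]{GR}, so $N_\cL(P)\cong N_{\Lambda_\cF}(P)$ by Theorem \ref{thm:subcentric}. Counting the points fixed by $(P,\iota)$ gives $\abs{C_\cL(P)}=\Phi_P(\Lambda_\cF)$.
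\end{proof}

\section{Counterexamples to the conjecture}\label{sec:counter}

Stability can force a characteristic biset to contain a point whose stabilizer has a small source $Q$. On passing to a centralizer, the part of $Q$ that made the point necessary may be lost, while the point remains. We arrange for this to happen by means of a field automorphism.

\begin{notation}
Let $q\equiv1\pmod{2p}$ be a prime power, $k:=\FF_{q^p}$, and $\sigma$ the automorphism $x\mapsto x^q$ of $k$. Set
\[H_0:=PGL_p(k),\qquad H:=H_0\rtimes\gen\sigma.\]
Let $\mu=\gen\xi$ be the Sylow $p$-subgroup of $k^\x$. The number $1+q+\dots+q^{p-1}$ is divisible by $p$ exactly once, so $\zeta:=\xi^{q-1}$ has order $p$ and lies in $\FF_q$. Index the standard basis $e_i$ by $i\in\ZZ/p$, and define elements of $H_0$ by
\[u:=\diag(1,\zeta,\dots,\zeta^{p-1}),\quad d:=\diag(1,\xi,\dots,\xi^{p-1}),\quad w\colon e_i\mapsto e_{i+1},\quad f:=(\zeta^{ij})_{i,j}.\]
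Let $D\leq H_0$ be the image of the diagonal matrices with entries in $\mu$. Then $\bar S:=D\rtimes\gen{w,\sigma}$ is a Sylow $p$-subgroup of $H$, with $u\in Z(\bar S)$. The subgroup $\bar R:=\gen{u,w,\sigma}$ is elementary abelian of order $p^3$.
\end{notation}

\begin{lemma}\label{lem:matrices}\leavevmode
\begin{enumerate}
\item $C_{\bar S}(w)=C_{\bar S}(w\sigma)=\bar R$.
\item Conjugation by $f$ sends $w\mapsto u$, $u\mapsto w^{-1}$ and $\sigma\mapsto\sigma$.
\item $d(u\sigma)d^{-1}=\sigma$, and $\bar R\cap d\bar Rd^{-1}=\gen{u,\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An element $\diag(x_i)\in D$ is determined by the ratios $y_i:=x_i/x_{i-1}\in\mu$, whose product is $1$. It commutes with $w$ if and only if $y_{i+1}=y_i$ for all $i$. It commutes with $w\sigma$ if and only if $y_{i+1}=y_i^q$ for all $i$, and then $y_0^{1+q+\dots+q^{p-1}}=1$. In both cases $y_0^p=1$ and the $y_i$ are equal, so the element lies in $\gen u$.

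(b) This is a direct calculation on the basis vectors.

(c) We have $\sigma d\sigma^{-1}=d^q=du$. This gives the first claim and shows that $d$ normalizes $\gen{u,\sigma}$. Modulo scalars, $dwd^{-1}=\diag(\xi^{-p},1,\dots,1)\,w$. The diagonal factor is not in $\gen u$: for odd $p$ because $\xi^p\neq1$, and for $p=2$ because $\xi^2$ has order at least $4$. So $d$ does not normalize $\bar R$.
\end{proof}

\begin{prop}\label{prop:point}
Let $\pi\colon G\to H$ be a surjection of finite groups whose kernel has a normal Sylow $p$-subgroup $V$, and suppose that $C_G(V)=\pi^{-1}(H_0)$. Let $S$ be a Sylow $p$-subgroup of $G$ with $\pi(S)=\bar S$, and $\cF:=\cF_S(G)$. If $\Omega$ is an $\cF$-semicharacteristic biset containing $[S,\id]$, then the $(C_S(V),C_S(V))$-biset $C_\Omega(V)$ contains the orbit $[V,\iota]$.
\end{prop}

\begin{proof}
Identify $S/V$ with $\bar S$. Let $R$, $Q$ and $Q'$ be the preimages in $S$ of $\bar R$, $\gen{w\sigma}$ and $\gen\sigma$. By the Frattini argument, $f$ has a preimage in $N_G(R)$. Let $\alpha\in\Aut_\cF(R)$ be conjugation by this preimage. Choose a preimage $\tilde d\in S$ of $d$, and put $\chi:=c_{\tilde d}\,\alpha$ and $R':=\chi R$. Both $\alpha$ and $\chi$ are the identity on $V$. By Lemma \ref{lem:matrices}(b),(c) we have $\chi Q=Q'=\alpha Q'$.

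By stability, some $\omega\in\Omega$ is fixed by $(R,\alpha)$. Modulo $V$, the map $\alpha$ sends $w$ to the central element $u$. So the source of any extension of $\alpha$ in $\cF$ centralizes $w$ modulo $V$, and equals $R$ by Lemma \ref{lem:matrices}(a). The stabilizer of $\omega$ is therefore exactly $(R,\alpha)$.

The stabilizer of $\omega$ in $R'\x R'$ has source $\{x\in R\cap R'\mid\alpha(x)\in R\cap R'\}$. Modulo $V$ this is $\gen{u,\sigma}\cap\gen{w,\sigma}=\gen\sigma$, so this stabilizer is $(Q',\alpha|_{Q'})$.

By stability again, restricting $\Omega$ along $\chi\x\chi$ gives an $(R\x R)$-set isomorphic to the ordinary restriction. Hence some $\omega'\in\Omega$ has stabilizer $(Q,\gamma)$ in $R\x R$, where $\gamma:=\chi^{-1}\alpha\chi|_Q\in\Aut(Q)$. By Lemma \ref{lem:matrices}(a) we have $N_S(Q)=R$, so the normalizer of $(Q,\gamma)$ in $S\x S$ lies in $R\x R$. Thus $(Q,\gamma)$ is self-normalizing in the full stabilizer of $\omega'$. That stabilizer is a $p$-group, so it equals $(Q,\gamma)$.

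Finally, $\gamma|_V=\id_V$, so $\omega'\in C_\Omega(V)$. Since $w\sigma\notin H_0$, we have $Q\cap C_S(V)=V$. The stabilizer of $\omega'$ in $C_S(V)\x C_S(V)$ is therefore $(V,\iota)$.
\end{proof}

In this situation $V$ is a proper central subgroup of $C_S(V)$, so it is fully normalized in every fusion system on $C_S(V)$. By Theorem \ref{thm:GR}(a), the orbit $[V,\iota]$ occurs in no minimal characteristic biset over that group.

\begin{theorem}\label{thm:counter}
Let $p$ be any prime, and $q\equiv1\pmod{2p}$ a prime power.
\begin{enumerate}
\item Let $H$ act on $V:=\FF_p^2$, with $H_0$ acting trivially and $\sigma$ as a transvection. Let $\cF$ be the fusion system of $V\rtimes H$, and $P<V$ a line not fixed by $\sigma$. Then for every $K\leq\Aut(P)$, the subgroup $P$ is fully $K$-normalized and
\[N_{\Lambda_\cF}^K(P)\not\cong\Lambda_{N_\cF^K(P)}.\]
\item The $p$-fusion system $\cF$ of $PSL_{p^2+1}(q)$ has a fully normalized cyclic subgroup $V$ with $C_{\Lambda_\cF}(V)\not\cong\Lambda_{C_\cF(V)}$.
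\end{enumerate}
\end{theorem}

\begin{proof}
(a) Proposition \ref{prop:point} applies to $G:=V\rtimes H$. We have $N_G(P)=V\x H_0=C_G(V)$, and the $G$-conjugates of $P$ are all $S$-conjugate. So for every $K$, the subgroup $P$ is fully $K$-normalized and $N_S^K(P)=C_S(V)$. The biset $N_{\Lambda_\cF}^K(P)$ contains $C_{\Lambda_\cF}(V)$, and hence contains $[V,\iota]$. It is therefore not minimal.

(b) The center of $SL_{p^2+1}(q)$ is a $p'$-group, so we may work in $SL_{p^2+1}(q)$. The group $G:=GL_p(k)\rtimes\gen\sigma$ acts $\FF_q$-linearly on $k^{\oplus p}$. It satisfies the hypotheses of Proposition \ref{prop:point}, with $V$ the group $\mu$ of scalars. Since $\mu$ generates the field $k$ over $\FF_q$, the normalizer of $V$ in $GL_{p^2}(q)$ is $G$.

Embed $G$ in $SL_{p^2+1}(q)$ by $g\mapsto g\oplus\det_{\FF_q}(g)^{-1}$. The $\FF_qV$-module $k^{\oplus p}$ has no one-dimensional constituent. So the normalizer of $V$ in $SL_{p^2+1}(q)$ preserves both summands, and is again $G$. Take $\cF$ over a Sylow subgroup that contains the Sylow subgroup $S$ of $G$. Then $V$ is fully normalized and $N_\cF(V)=\cF_S(G)$. Apply Proposition \ref{prop:point} to $\Omega:=N_{\Lambda_\cF}(V)$. It shows that $C_{\Lambda_\cF}(V)=C_\Omega(V)$ contains $[V,\iota]$, and so is not minimal.
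\end{proof}

In particular $\Lambda$ is not a coherent family, and $\Gamma$ differs from $\Lambda$ at every prime.

\end{document}
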